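\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\E}{\mathbb H^2\times\mathbb R}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dv}{div}

\title[Unknottedness of minimal surfaces in $\E$]{Unknottedness of minimal surfaces\\ of finite total curvature in $\E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the topological uniqueness problem for complete embedded minimal surfaces of finite total curvature in $\E$: two of them are smoothly isotopic exactly when they have the same genus and their ends are arranged according to the same tree. More generally, the fundamental group of a connected, properly embedded minimal surface with at most cubic area growth surjects onto that of each side. The proof uses a Bernstein theorem for stable minimal surfaces with at most cubic area growth.
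\end{abstract}

\maketitle

\section{Introduction}

Let $\E$ be the product of the hyperbolic plane of curvature $-1$ with the real line. We write $\pi$ and $h$ for the projections onto the two factors. A \emph{vertical plane} is the preimage under $\pi$ of a complete geodesic, and a \emph{vertical graph} is the graph of a smooth function on a domain of $\HH$. A complete minimal surface $\Sigma$ has \emph{finite total curvature} if $\int_\Sigma|K|<\infty$, where $K$ is its Gauss curvature. Two surfaces are \emph{smoothly isotopic} if a smooth ambient isotopy carries one onto the other.

The topological uniqueness problem asks to what extent the isotopy class of an embedded minimal surface is determined by its topology. Lawson \cite{Lawson} showed that in $S^3$ the genus is the only invariant. In $\R^3$, the problem was solved by Meeks--Yau \cite{MeeksYau} for finite topological type, and by Frohman--Meeks \cite{FM97,FM08} in general. For free boundary minimal surfaces and self-shrinkers, Chu--Franz \cite{ChuFranz} showed that it is enough to add one invariant: a graph, going back to Frohman \cite{Frohman}, that records the relative position of the boundary components or of the ends.

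Negative curvature changes the picture. Morse theory still gives unknottedness for annuli and for surfaces with one end (see \cite{Meeks81,FM97}). With more ends, however, there are knotted minimal surfaces in $\mathbb H^3$, by de Oliveira--Soret \cite{dOS}, and knotted self-expanders in $\R^3$, by Mramor--Wang \cite{MW}.

In this paper we treat $\E$, where both flat and negatively curved directions are present. We find that minimal surfaces of finite total curvature are unknotted, whatever their genus and number of ends. We know of no earlier result on this problem in $\E$ beyond the two cases covered by Morse theory.

\subsection{Surfaces of finite total curvature}
The study of these surfaces was started by Hauswirth--Rosenberg \cite{HR}. Embedded examples include the ideal Scherk graphs of Collin--Rosenberg \cite{CR}, the $k$-noids of Morabito--Rodr\'iguez \cite{MoR} and Pyo \cite{Pyo}, and the surfaces of every genus of Mart\'in--Mazzeo--Rodr\'iguez \cite{MMR}. See \cite{CIR} for a recent account.

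Unlike in $\R^3$, the ends need not be stacked in a linear order. We encode their arrangement in the \emph{tree at infinity} $T(\Sigma)$, whose edges are the ends of $\Sigma$ and whose vertices are the ends of the two sides of $\Sigma$ (see Definition~\ref{def:tree}).

\begin{theorem}\label{thm:ftc}
Let $\Sigma,\Sigma'$ be complete, connected, embedded minimal surfaces of finite total curvature in $\E$. Then $\Sigma$ and $\Sigma'$ are smoothly isotopic if and only if they have the same genus and the trees $T(\Sigma)$ and $T(\Sigma')$ are isomorphic.
\end{theorem}

\subsection{Surfaces with cubic area growth}
Fix a point $o\in\E$, and let $B_r$ be the closed ball of radius $r$ around it. We denote both area and volume by $|\cdot|$. A properly embedded surface $\Sigma$ has \emph{at most cubic area growth} if $|\Sigma\cap B_r|\le C(1+r)^3$ for some $C$ and all $r>0$. Finite total curvature gives quadratic growth (Lemma~\ref{lem:ftc}), so Theorem~\ref{thm:ftc} is a special case of the next result.

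\begin{theorem}\label{thm:cubic}
Let $\Sigma$ be a connected, properly embedded minimal surface in $\E$ with at most cubic area growth.
\begin{enumerate}
\item If $W$ is the closure of either component of $(\E)\setminus\Sigma$, then $\pi_1(\Sigma)\to\pi_1(W)$ is surjective.
\item Two such surfaces $\Sigma,\Sigma'$ of finite topological type are smoothly isotopic if and only if they have the same genus and $T(\Sigma)\cong T(\Sigma')$.
\end{enumerate}
\end{theorem}

Part (1) allows infinite genus and infinitely many ends. The exponent three comes from the following Bernstein theorem.

\begin{theorem}\label{thm:bernstein}
Let $S\to\E$ be a complete, connected, two-sided, stable minimal immersion. Assume that the intrinsic balls of radius $r$ around some point of $S$ have area at most $C(1+r)^3$. Then the immersion is injective, and its image is a vertical plane or a vertical graph over a simply connected domain.
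\end{theorem}

For parabolic $S$, and hence under quadratic area growth, this classification is due to Manzano--P\'erez--Rodr\'iguez \cite{MPR} and Manzano--Rodr\'iguez \cite[Corollary~2]{MR}; see also \cite{Manzano}. We do not assume parabolicity.

We do not prove that the growth assumption is sharp, and we do not determine which isotopy classes occur.

\begin{question*}
Are there knotted, properly embedded minimal surfaces in $\E$ with polynomial area growth? Which pairs of a genus and a tree are realized with finite total curvature?
\end{question*}

\subsection{Key ideas of the proofs}
By \cite{Frohman}, the heart of the matter is part (1) of Theorem~\ref{thm:cubic}. If it fails, some covering $\widehat W$ of $W$ has disconnected boundary. Lawson excludes this in $S^3$ by Frankel's argument. In $\R^3$, one can place a stable minimal surface between the boundary components and use its flatness, as in the work of Meeks--Yau and Frohman--Meeks. Neither argument applies directly in $\E$, which contains many disjoint minimal surfaces and many stable ones.

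We also construct a stable surface in $\widehat W$, but we show that it inherits the area growth of $\Sigma$, even though the covering may have infinite degree. The reason is the linear isoperimetric inequality of $\E$. If the region cut off by a least area surface were too large in one ball, it would grow exponentially from there on, and the area of $\Sigma$ does not allow this. Theorem~\ref{thm:bernstein} then shows that every component of the stable surface projects to a properly embedded topological plane. Such components cannot separate the boundary of $\widehat W$.

Section~\ref{sec:prelim} contains the topology, including the fact that the ends are standard. Theorem~\ref{thm:bernstein} is proved in Section~\ref{sec:stable}, and Theorems~\ref{thm:ftc} and~\ref{thm:cubic} in Section~\ref{sec:heegaard}.

\section{Topological preliminaries}\label{sec:prelim}

Since $\E$ is diffeomorphic to $\R^3$, a connected, properly embedded surface $\Sigma$ divides it into two components. We call their closures $W_1,W_2$ the \emph{sides} of $\Sigma$. We use the same word for compact surfaces properly embedded in a closed three-ball.

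\begin{definition}[cf.\ \cite{Frohman,ChuFranz}]\label{def:tree}
The surface $\Sigma$ is a \emph{strong Heegaard splitting} if both maps $\pi_1(\Sigma)\to\pi_1(W_i)$ are onto.

If $\Sigma\subset\E$ has finite topological type, $T(\Sigma)$ is the graph with a vertex for each end of $W_1$ and of $W_2$, and an edge for each end of $\Sigma$. The edge joins the end of $W_1$ and the end of $W_2$ that contain the given end of $\Sigma$.

For a surface $\Sigma$ in a ball $B$, the \emph{boundary graph} is the tree dual to the family of circles $\partial\Sigma\subset\partial B$.
\end{definition}

We need two known results. The first is due to Frohman \cite[Theorem~2.1]{Frohman}, and we use the smooth version in \cite[Section~2]{ChuFranz}.

\begin{theorem}\label{thm:frohman}
Two compact connected surfaces with boundary that are strong Heegaard splittings of a closed three-ball are smoothly isotopic, provided that they have the same genus and isomorphic boundary graphs.
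\end{theorem}

\begin{theorem}[{\cite[Theorem~10.2]{Hempel}}]\label{thm:product}
Let $V$ be a compact, orientable, irreducible three-manifold, and let $P\subset\partial V$ be a compact connected surface with nonempty boundary. If $\pi_1(P)\to\pi_1(V)$ is an isomorphism, then $(V,P)\cong(P\times[0,1],P\times\{0\})$.
\end{theorem}

A properly embedded annulus in $\R^3$ can be wild at infinity. To use Theorem~\ref{thm:frohman}, we first exclude this for minimal surfaces, by Morse theory in the spirit of \cite{Meeks81}.

\begin{lemma}\label{lem:tame}
Let $\Sigma\subset\E$ be a connected, properly embedded minimal surface of finite topological type. Then there is a smooth closed three-ball $B\subset\E$, with $\partial B$ transverse to $\Sigma$, such that
\[
\big((\E)\setminus\Int B,\ \Sigma\setminus\Int B\big)\cong(\partial B,\ \Sigma\cap\partial B)\times[0,\infty).
\]
\end{lemma}

\begin{proof}
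By Sard's theorem for the normal exponential map, we may choose $o\notin\Sigma$ so that $f=d(o,\cdot)^2$ restricts to a Morse function on $\Sigma$. Hessian comparison gives $\Delta_\Sigma f\ge4$. Hence $f|_\Sigma$ has no local maxima, and a compact subdomain of $\Sigma$ with boundary in $B_R$ lies in $B_R$. In particular $\Sigma$ has $n\ge1$ ends.

\emph{Step 1: an exhaustion by balls.}
Fix a compact core of $\Sigma$ whose complement consists of $n$ annuli. Take $R$ such that $\Int B_R$ contains the core and $\partial B_R$ is transverse to $\Sigma$. By the previous paragraph, each of the annuli contains exactly one essential circle of $\Sigma\cap\partial B_R$, and each inessential circle bounds a disc in $\Sigma\cap B_R$. So $\Sigma\cap B_R$ is the disjoint union of a compact core $\Sigma_R$ of $\Sigma$ and finitely many discs.

These discs cut $B_R$ into balls. Take the one containing $\Sigma_R$, and remove from it thin collars of the discs in its boundary. After rounding corners we get a ball $B(R)$ with $\Sigma\cap B(R)=\Sigma_R$. The cores $\Sigma_R$ exhaust $\Sigma$. Therefore, for $R'$ large enough, the discs of $\Sigma\cap B_{R'}$ miss $B_R$, and we can arrange that $B_R\subset\Int B(R')$.

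\emph{Step 2: the homotopy type of a shell.}
Write $B=B(R)$, $B'=B(R')$ and $Z=B'\setminus\Int B\cong S^2\times[0,1]$. Let $W$ be a side of $\Sigma$. We claim that, up to homotopy, $W\cap Z$ is obtained from $W\cap\partial B$ by attaching cells of dimension at most one.

Apply Morse theory to $f$ on the manifold with boundary $W$. The only possible interior critical point is the minimum $o$. A critical point of index $k$ of $f|_\Sigma$ either attaches a $k$-cell or leaves the homotopy type unchanged, and $k\le1$. Thus $W\cap B_R$ has the homotopy type of a graph, and $W\cap(B_{R'}\setminus\Int B_R)$ is obtained from $W\cap\partial B_R$ by attaching cells of dimension at most one.

Let $U$ and $U'$ be the components of $W\cap B_R$ and $W\cap B_{R'}$ that contain $\Sigma_R$. Set $Q=U\cap\partial B_R$ and $Y=(U'\setminus U)\cup Q$. By what we have just seen, $Y$ is obtained from $Q$ by attaching cells of dimension at most one. Let $\mathcal C$ be the union of the collars removed from $U$ in Step~1; it meets $Y$ only along $Q$. The pair $(W\cap Z,W\cap\partial B)$ is homotopy equivalent to $(Y\cup\mathcal C,Q\cup\mathcal C)$, which proves the claim.

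\emph{Step 3: the shell is a product.}
The surface $\Sigma\cap Z$ consists of $n$ annuli joining $\partial B$ to $\partial B'$. They cut $Z$ into $n+1$ pieces, and they also cut each boundary sphere into $n+1$ pieces. Hence each piece $V$ of $Z$ meets $\partial B$ and $\partial B'$ in connected planar surfaces $P$ and $P'$, with equally many boundary circles. It follows that $\chi(V)=\frac12\chi(\partial V)=\chi(P)$.

By Step~2, $V$ is homotopy equivalent relative to $P$ to the wedge of $P$ with some circles. The equality of Euler characteristics shows that there are no circles, so $\pi_1(P)\to\pi_1(V)$ is an isomorphism. Moreover $V$ is irreducible by Alexander's theorem, being a compact domain of $\R^3$ with connected boundary. Theorem~\ref{thm:product} gives $V\cong P\times[0,1]$.

Fix a product structure on each annulus of $\Sigma\cap Z$. The annuli in $\partial V$ form a collar of $\partial P$ in $\partial V\setminus\Int P$. By uniqueness of collars, the product structure on $V$ can be chosen to extend theirs. Gluing the pieces, we obtain $(Z,\Sigma\cap Z)\cong(\partial B,\Sigma\cap\partial B)\times[0,1]$. The lemma follows by stacking these shells along a sequence of radii tending to infinity.
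\end{proof}

In particular, $T(\Sigma)$ is the boundary graph of $\Sigma\cap B$, so it is a finite tree.

\begin{proposition}\label{prop:isotopy}
Let $\Sigma,\Sigma'\subset\E$ be connected, properly embedded minimal surfaces of finite topological type that are strong Heegaard splittings. They are smoothly isotopic if and only if they have the same genus and $T(\Sigma)\cong T(\Sigma')$.
\end{proposition}

\begin{proof}
Both invariants are preserved by ambient diffeomorphisms. For the converse, let $B,B'$ be the balls given by Lemma~\ref{lem:tame} for $\Sigma,\Sigma'$. The product structure gives an orientation preserving diffeomorphism of pairs $(\E,\Sigma)\cong(\Int B,\Sigma\cap\Int B)$, and likewise for $\Sigma'$. Hence $\Sigma\cap B$ and $\Sigma'\cap B'$ are strong Heegaard splittings of balls, with the same genus and isomorphic boundary graphs.

Identify $B$ with $B'$ preserving orientation, and apply Theorem~\ref{thm:frohman}. We obtain an orientation preserving diffeomorphism of $\E$ taking $\Sigma$ to $\Sigma'$. This suffices, because every orientation preserving diffeomorphism of $\R^3$ is smoothly isotopic to the identity.
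\end{proof}

\section{Stable surfaces with cubic area growth are planes or graphs}\label{sec:stable}

Let $b$ be the Busemann function $-\log y$ of the upper half-plane model, regarded as a function on $\E$. It satisfies
\begin{equation}\label{eq:busemann}
|\nabla b|=1,\qquad \Hess b=\pi^*g_{\HH}-db\otimes db,\qquad \Delta b=1.
\end{equation}
On a minimal surface $S$ with unit normal $N$, let $\nu=\langle N,\nabla h\rangle$. The trace of $\pi^*g_{\HH}$ on $TS$ is $1+\nu^2$, so
\begin{equation}\label{eq:laplace}
\Delta_Sb=1+\nu^2-|\nabla^Sb|^2\ge\nu^2,\qquad \Delta_Se^b=(1+\nu^2)e^b.
\end{equation}
We will also use that intrinsic unit balls in complete minimal surfaces of $\E$ have area bounded below by a positive constant. This follows from the monotonicity formula.

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
Let $D_r\subset S$ be the intrinsic balls in the statement. For $r\ge1$, multiply the inequality in \eqref{eq:laplace} by a $(1/r)$-Lipschitz cutoff that equals $1$ on $D_r$ and vanishes outside $D_{2r}$. Integrating by parts gives
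\begin{equation}\label{eq:nu}
\int_{D_r}\nu^2\le\frac{|D_{2r}|}{r}\le Cr^2.
\end{equation}

We now use the Liouville argument of Berestycki--Caffarelli--Nirenberg \cite{BCN}. Since $\nabla h$ is a Killing field, $L\nu=0$, where $L=\Delta_S+|A|^2+\Ric(N,N)$ and $A$ is the second fundamental form. By stability there is $u>0$ with $Lu=0$ \cite{FCS}. The quotient $\sigma=\nu/u$ solves $\dv(u^2\nabla\sigma)=0$. Testing with $\sigma\varphi^2$, for $\varphi$ Lipschitz with compact support, we get
\[
\int_S\varphi^2u^2|\nabla\sigma|^2\le4\int_S\nu^2|\nabla\varphi|^2.
\]
Take $\varphi=1$ on $D_1$, $\varphi=1-\frac1k\log r$ on $D_{e^k}\setminus D_1$, and $\varphi=0$ elsewhere. By \eqref{eq:nu}, each of the $k$ regions $D_{e^j}\setminus D_{e^{j-1}}$ contributes at most $C/k^2$ to the right-hand side. Letting $k\to\infty$ shows that $\sigma$ is constant. So $\nu$ vanishes either identically or nowhere.

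If $\nu\equiv0$, then $S$ is mapped into a vertical plane. By completeness it covers this plane, and the covering is trivial.

Suppose that $\nu$ has no zeros. Manzano--Rodr\'iguez \cite[Theorem~1]{MR} proved that a complete connected minimal surface immersed in $\E$ and everywhere transverse to $\nabla h$ is a vertical graph. Thus $S$ covers a complete graph $\Gamma$ over a domain $\Omega\subset\HH$, and $\Gamma$ has at most cubic intrinsic area growth as well. It remains to show that $\Omega$ is simply connected, which also makes the covering trivial.

If it is not, there is a smooth closed disc $D\subset\HH$ with $\partial D\subset\Omega$ and $D\not\subset\Omega$. Then $\Gamma'=\Gamma\cap\pi^{-1}(D)$ is closed in $\Gamma$ and noncompact, and it has compact boundary. So it has infinite area. On $\Gamma'$, \eqref{eq:laplace} gives $\Delta e^b\ge c>0$, while $|\nabla e^b|\le C$. Let $\alpha(r)$ be the area of the part of $\Gamma'$ within intrinsic distance $r$ of a fixed point. The divergence theorem gives
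\[
c\,\alpha(r)\le C\alpha'(r)+C\operatorname{length}(\partial\Gamma')
\]
for almost every $r$. Since $\alpha(r)\to\infty$, the function $\alpha$ grows exponentially, a contradiction.
\end{proof}

\section{Surfaces with cubic area growth are strong Heegaard splittings}\label{sec:heegaard}

Let $\Sigma$ be as in Theorem~\ref{thm:cubic}, let $W$ be one of its sides, and set $a(r)=|\Sigma\cap B_r|$. Enlarge $W$ by an open collar $\Sigma\times(0,1)$ lying in the other side, chosen as part of a larger collar $\Sigma\times(0,2)$. Let $M$ be the Riemannian covering of the enlarged domain that corresponds to the image of $\pi_1(\Sigma)$ in $\pi_1(W)$. Denote by $p\colon M\to\E$ the resulting local isometry, and put
\[
\widehat W=p^{-1}(W),\qquad \rho=d(o,p(\cdot)).
\]
Then $\widehat W$ is a complete manifold with minimal boundary. By the choice of the covering, $\partial\widehat W$ has a component $\Sigma_0$ that $p$ maps diffeomorphically onto $\Sigma$. Let $O\cong\Sigma_0\times(0,1)$ be the component of $M\setminus\widehat W$ adjacent to $\Sigma_0$. Note that the sublevel sets of $\rho$ in $\widehat W$ need not be compact.

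We use the standard theory of sets of finite perimeter \cite{Giusti}, and write $\Per$ for the perimeter in $M$. Every set $F\subset\widehat W$ of finite volume satisfies
\begin{equation}\label{eq:cheeger}
|F|\le\Per(F).
\end{equation}
Indeed, by \eqref{eq:busemann} the field $X=\nabla(b\circ p)$ has norm one and divergence one. By completeness, there are compactly supported $(1/k)$-Lipschitz cutoffs $\eta_k\uparrow1$ on $\widehat W$. The divergence theorem gives $\int_F\eta_k\le\Per(F)+|F|/k$, and we let $k\to\infty$.

\begin{proposition}\label{prop:minimizer}
There is an open set $G\subset M$, with $G\setminus\widehat W=O$, whose boundary $S\subset\widehat W$ is a smooth, properly embedded, possibly empty or disconnected minimal surface with the following properties.
\begin{enumerate}
\item Near each point of $S$, the set $G$ lies on exactly one side of $S$.
\item Each component of $S$ is complete and stable. It either lies in $\Int\widehat W$ or is a component of $\partial\widehat W$.
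\item $|S\cap\{\rho<r\}|\le C(1+r)^3$ for all $r>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: minimization.}
For $R>1$, choose a smooth compact domain $D_R\subset\Sigma_0$ with
\[
\Sigma_0\cap\{\rho\le R\}\subset\Int D_R\subset D_R\subset\{\rho<R+1\},
\]
and let $O_R=D_R\times(0,1)\subset O$. We minimize $\Per(F\cup O_R)$ among sets $F\subset\widehat W$ of finite volume. Along a minimizing sequence, $\Per(F)$ is bounded, and so is $|F|$ by \eqref{eq:cheeger}. Compactness in $L^1_{\mathrm{loc}}$ and lower semicontinuity give a minimizer $F_R$.

Let $G_R=F_R\cup O_R$, and let $\mu_R$ be the restriction to the closed set $\widehat W$ of the perimeter measure of $G_R$. Comparison with $F=\emptyset$ gives $\mu_R(\widehat W)\le|D_R|$. Therefore
\begin{equation}\label{eq:total}
|F_R|\le\Per(F_R)\le\mu_R(\widehat W)+|D_R|\le2a(R+1).
\end{equation}

\emph{Step 2: an area bound independent of $R$.}
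Let $v(r)=|F_R\cap\{\rho<r\}|$. By the coarea formula, $v$ is absolutely continuous and $v'(r)$ is the area of $F_R\cap\{\rho=r\}$ for almost every $r$. For almost every $r<R$, comparison with $F_R\setminus\{\rho<r\}$ gives
\begin{equation}\label{eq:comparison}
\mu_R(\{\rho<r\})\le a(r)+v'(r).
\end{equation}
Next we apply \eqref{eq:cheeger} to $F_R\cap\{\rho<r\}$. Since $1_{F_R}=1_{G_R}-1_{O_R}$, we find
\[
v(r)\le\mu_R(\{\rho<r\})+a(r)+v'(r)\le2a(r)+2v'(r).
\]
Equivalently, $(e^{-r/2}v)'\ge-e^{-r/2}a$. Integrating from $r$ to $R$ and using \eqref{eq:total}, we obtain
\[
v(r)\le2e^{-(R-r)/2}a(R+1)+\int_r^Re^{-(s-r)/2}a(s)\,ds.
\]
For $s\ge r$ we have $a(s)\le C(1+r)^3(1+s-r)^3$. Hence $v(r)\le C(1+r)^3$ for all $r\le R$, with $C$ independent of $R$.

If $r\le R-1$, there is $s\in(r,r+1)$ at which \eqref{eq:comparison} holds and $v'(s)\le v(r+1)$. We conclude that
\begin{equation}\label{eq:growth}
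\mu_R(\{\rho<r\})\le C(1+r)^3\qquad\text{for all }r\le R-1.
\end{equation}

\emph{Step 3: the limit.}
By \eqref{eq:growth}, along a sequence $R\to\infty$ the sets $G_R$ converge in $L^1_{\mathrm{loc}}(M)$ to a set $G$ with $G\setminus\widehat W=O$. Its perimeter in $\{\rho<r\}$ is at most $C(1+r)^3$. On any compact subset of $M$, the sets $G_R$ and $G$ agree outside $\widehat W$ for large $R$. So the usual cut-and-paste argument shows that $G$ minimizes perimeter under compactly supported changes contained in $\widehat W$.

We claim that $G$ is locally perimeter minimizing in $M$ without this constraint. This only needs proof near a point $x\in\partial\widehat W$. Small pieces of a smooth minimal surface minimize area, so $x$ has a neighborhood $U$ in which both $\widehat W$ and its complement minimize perimeter. Let $G'$ differ from $G$ on a compact subset of $U$, and compute all perimeters in $U$.

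If $x\in\Sigma_0$, then $G'\cap O$ is a competitor for $O$, and $G'\cup O$ is an admissible competitor for $G$. Hence
\[
\Per(G)\le\Per(G'\cup O)\le\Per(G')+\Per(O)-\Per(G'\cap O)\le\Per(G').
\]
If $x\notin\Sigma_0$, we may assume that $G\cap U\subset\widehat W$, and in the same way
\[
\Per(G)\le\Per(G'\cap\widehat W)\le\Per(G')+\Per(\widehat W)-\Per(G'\cup\widehat W)\le\Per(G').
\]
This proves the claim. By regularity in dimension three, $G$ has an open representative whose boundary $S$ is a smooth, properly embedded minimal surface satisfying (1) and (3).

The surface $S$ is complete because it is closed in $\widehat W$. By the strong maximum principle, a component that touches $\partial\widehat W$ is a component of $\partial\widehat W$. Interior components are stable since $G$ is minimizing. For a component of $\partial\widehat W$, variations pointing into $\widehat W$ are admissible, so the second variation is nonnegative on nonnegative functions. It takes the same value on $\varphi$ and $|\varphi|$, so these components are stable too.
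\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Part (2) follows from part (1) and Proposition~\ref{prop:isotopy}. To prove (1), suppose that $\pi_1(\Sigma)\to\pi_1(W)$ is not onto. Then $\widehat W\to W$ has degree greater than one. As $\Sigma_0\to\Sigma$ is bijective, $\partial\widehat W$ has a second component $\Sigma_1$. Let $O_1$ be the component of $M\setminus\widehat W$ adjacent to it, and let $G$ and $S$ be given by Proposition~\ref{prop:minimizer}.

Let $S'$ be a component of $S$. Since $\rho$ is $1$-Lipschitz, $S'$ has at most cubic intrinsic area growth. By Theorem~\ref{thm:bernstein}, $p|_{S'}$ is injective and $S'$ is diffeomorphic to $\R^2$. Moreover $p|_{S'}$ is proper. Otherwise some set $S'\cap\{\rho<r\}$ would contain infinitely many disjoint intrinsic unit balls, although it has finite area. Thus $\Pi=p(S')$ is a properly embedded topological plane. By van Kampen's theorem, both of its sides are simply connected.

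If $S'$ were a component of $\partial\widehat W$, then $\Pi=\Sigma$ and $W$ would be simply connected, contrary to our assumption. So $\Pi\subset\Int W$. As $\Sigma$ is connected, one side $H$ of $\Pi$ is disjoint from $\Sigma$, and therefore $H\subset\Int W$. Since $H$ is simply connected, it lifts to a closed domain $\widehat H\subset\Int\widehat W$ whose boundary is exactly $S'$.

Now take a compact path in $M$ from $O$ to $O_1$, transverse to $S$. It starts in $G$ and ends outside $\overline G$, so it crosses $S$ an odd number of times. On the other hand, its endpoints lie outside each of the domains $\widehat H$. So it crosses every component of $S$ an even number of times, which is a contradiction.
\end{proof}

It remains to check that surfaces of finite total curvature satisfy the growth assumption. We use the following facts, proved in \cite[Theorem~3.1]{HR} and \cite{HMR}. A complete, oriented minimal surface of finite total curvature in $\E$ is properly immersed and is conformal to a compact Riemann surface with finitely many punctures. The holomorphic form $\partial h$ extends meromorphically to the punctures, and $\nu\to0$ there.

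\begin{lemma}\label{lem:ftc}
A complete, connected, embedded minimal surface $\Sigma\subset\E$ of finite total curvature is properly embedded, has finite topological type, and satisfies $|\Sigma\cap B_r|\le C(1+r)^2$.
\end{lemma}

\begin{proof}
The facts above, applied to the orientation cover if necessary, show that $\Sigma$ is properly embedded. Hence it is orientable, and it has finite topological type. The Gauss equation reads $K=-\nu^2-\frac12|A|^2$, so $\int_\Sigma|A|^2<\infty$. The standard curvature estimate under small total curvature (cf.\ \cite{CS}) gives $|A|\to0$ at the punctures.

Around a puncture, choose a punctured coordinate disc $U=\{0<|z|\le\varepsilon\}$ on which $|A|\le\frac14$ and $|\nabla^\Sigma h|=\sqrt{1-\nu^2}\ge\frac12$. Let $\gamma$ be a unit speed level curve of $h$ in $U$. As a curve in a slice $\HH\times\{t\}$, it has geodesic curvature at most $|A|/\sqrt{1-\nu^2}\le\frac12$. So the function $\ell(s)=d(\gamma(0),\gamma(s))$ satisfies $\ell'(0^+)=1$ and
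\[
\ell''\ge(1-\ell'^2)\coth\ell-\tfrac12\sqrt{1-\ell'^2}.
\]
It follows that $\ell'$ never drops below $\sqrt3/2$. In particular, $U$ contains no closed level curve, and each level curve in $U$ has length at most $4r$ inside $B_r$.

The metric of $U$ is comparable to $|\partial h|^2$, so by completeness $\partial h$ has a pole at $z=0$. A simple pole would give $h=c\log|z|+O(1)$ with $c\neq0$, and hence closed level curves. So the pole has order $m+1\ge2$. After decreasing $\varepsilon$, the function $h$ has exactly $2m$ critical points on every circle $\{|z|=\varepsilon'\}$ with $\varepsilon'\le\varepsilon$. Each level set thus meets each such circle in at most $2m$ points.

A component of a level set in $U$ either meets $\partial U$ or meets all sufficiently small circles. So every level set has at most $4m$ components in $U$. The function $h$ ranges over an interval of length $2r$ on $B_r$, and the coarea formula gives $|U\cap B_r|\le2\cdot2r\cdot4m\cdot4r$. Summing over the punctures and adding the compact remainder proves the lemma.
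\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ftc}]
By Lemma~\ref{lem:ftc}, part (2) of Theorem~\ref{thm:cubic} applies to $\Sigma$ and $\Sigma'$.
\end{proof}

\end{document}
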